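\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}

\newcommand{\cc}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ndk}{\mathcal N_{d,k}}
\newcommand{\Odk}{\mathcal O_{d,k}}
\newcommand{\one}{\mathbf 1}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ps}[2]{\left\langle #1,#2\right\rangle}

\title{Factoriality for Neretin groups without counting conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Morando's theorem that the von Neumann algebra of a
Neretin group is a $\II_\infty$ factor, in which the algebra of the subgroup of
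local isometries is an irreducible hyperfinite subfactor. We run the argument of
Murray and von Neumann for discrete groups, conjugating by explicit signed
measures instead of group elements. No orbit count or growth estimate is needed.
\end{abstract}

\section*{Introduction}

A unitary representation $\pi$ of a locally compact group $G$ is \emph{factorial}
when the von Neumann algebra $\pi(G)''$ is a factor, meaning that its center is
$\cc$. For the left regular representation $\lambda$, this algebra is written
$\LL(G)$. If $G$ is discrete, Murray and von Neumann \cite{MvN43} proved that
$\LL(G)$ is a factor exactly when every $g\neq e$ has infinitely many conjugates.
Their argument is brief: the coefficients of a central element are invariant under
conjugation, so they must vanish at any $g$ whose conjugates tend weakly to $0$.

For non-discrete groups, factoriality has been obtained by several different
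methods.
\begin{itemize}
\item Blackadar \cite{Bla77} and Sutherland \cite{Sut78} built examples from
semidirect products, using actions on the duals of abelian groups.
\item Suzuki \cite{Suz17} constructed totally disconnected groups that are
approximated by discrete ones and have simple reduced $\mathrm C^*$-algebra. As
explained in \cite{Mor25}, the same approximation yields factors.
\item Morando \cite{Mor25} showed that $\LL(G)$ is a factor when cosets of small
compact open subgroups have sufficiently many conjugates, in a quantitative sense.
\end{itemize}

The main application in \cite{Mor25} concerns the Neretin groups $\Ndk$
\cite{Ner92}, which consist of the local similarities of the boundary of a rooted
tree, and their open subgroups $\Odk$ of local isometries. It was known before that
$\Ndk$ is not of type I, by Caprace, Le Boudec and Matte Bon \cite{CLM22}, and that
$\LL(\Odk)$ is of type $\II$, by Arimoto \cite{Ari22}. Our purpose is to give a
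simpler proof of Morando's theorem.

\begin{mainthm}[Theorem~\ref{thm:Neretin}]\label{main:Neretin}
For all $d,k\geq2$,
\[\LL(\Odk)'\cap\LL(\Ndk)=\cc.\]
In particular, $\Ndk$ has factorial regular representation. Both $\LL(\Ndk)$ and
$\LL(\Odk)$ are factors of type $\II_\infty$, and $\LL(\Odk)$ is the hyperfinite
one.
\end{mainthm}

We deduce it from a qualitative criterion. Call a compactly supported complex
measure on $G$ \emph{unitary} if it is a unitary element of the convolution algebra.
Dirac masses are examples, and we identify them with elements of $G$.

\begin{mainthm}[Theorem~\ref{thm:criterion}]\label{main:criterion}
Let $H$ be a closed subgroup of a unimodular totally disconnected locally compact
group $G$. Suppose that for every $g\in G\setminus\{e\}$ there are unitary measures
$u_j$ on $H$, all commuting with the elements of one compact open subgroup of $G$,
such that $\lambda(u_jgu_j^*)\to0$ weakly. Then $\LL(H)'\cap\LL(G)=\cc$.
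\end{mainthm}

For discrete $G=H$ and Dirac masses $u_j$, this is the criterion of Murray and von
Neumann. In a Neretin group no nontrivial Dirac mass commutes with an open subgroup,
but many other unitary measures do. We attach to each ball $B$ of the boundary a
reflection $s_B=e-2m_{Q_B}$, where $m_{Q_B}$ is the Haar probability measure of a
compact group slightly larger than the isometry group of $B$. Given $g$, we take a
ball that $g$ moves off itself, and let $u_j$ be the product of the reflections of
its sub-balls of level $j$. Then $u_jgu_j^*$ is $g$ multiplied by a long product of
reflections, and such products tend weakly to $0$.

The only earlier proof of Theorem~\ref{main:Neretin} that we know is that of
\cite{Mor25}. It conjugates cosets of a compact open subgroup $K_n$ by the
normalizer of $K_n$. The orbits are finite, so Bessel's inequality only bounds the
Fourier coefficients of a central element. One must then select nested cosets along
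which the coefficients decay slowly, and compare orders of symmetric groups and
iterated wreath products to see that the orbits outgrow the inverse square of the
Haar measure of $K_n$. These steps are absent here, because the coefficients vanish
outright. Our only numerical input is that a certain index is larger than $1$.

Two ideas are borrowed. Testing an operator on cosets of compact open subgroups, and
using elements supported in a displaced ball, both come from \cite{Mor25}. Taking the
tensor power of a fixed unitary over a level of the tree, which makes it commute with
a compact open subgroup and raises its trace to a large power, is due to Arimoto
\cite{Ari22}, who produced central sequences in this way. What we add is that such
products, confined to one ball, can serve as the conjugating elements in the argument
of Murray and von Neumann. Controlling relative commutants by unitaries of a
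subalgebra is a classical technique for finite von Neumann algebras; see for instance
\cite{Pop83}. No result of \cite{Mor25} or \cite{Ari22} is used below.

\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and lists the standard facts we need.
Theorem~\ref{main:criterion} is proved in Section~\ref{sec:criterion}, and
Theorem~\ref{main:Neretin} in Section~\ref{sec:Neretin}.

\section{Factoriality Criterion via Unitary Measures}

\subsection{Preliminaries}\label{sec:prelim}

Let $G$ be a unimodular totally disconnected locally compact group with Haar measure
$\mu$, and let $\lambda$ be its left regular representation on $L^2(G)$. For a closed
subgroup $H$ we put $\LL(H)=\lambda(H)''$. When $H$ is open, $\lambda|_H$ is a
multiple of the regular representation of $H$, so this is the usual algebra of $H$.
Weak convergence of operators refers to the weak operator topology.

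\paragraph{Convolution.}
The compactly supported complex Radon measures on $G$ form a $*$-algebra with unit
$e$. We write convolution as juxtaposition, and $\nu^*(A)=\overline{\nu(A^{-1})}$.
This algebra acts on both sides of $L^2(G)$ by
\[(\nu\xi)(x)=\int\xi(h^{-1}x)\,\mathrm d\nu(h),\qquad
  (\xi\nu)(x)=\int\xi(xh^{-1})\,\mathrm d\nu(h),\]
and both actions respect adjoints. The operator $\lambda(\nu):\xi\mapsto\nu\xi$ lies
in $\LL(H)$ if $\nu$ is supported in $H$. Right convolutions commute with
$\lambda(G)$, hence with $\LL(G)$. The Haar probability measure $m_Q$ of a compact
subgroup $Q$ satisfies $m_Q=m_Q^*=m_Q^2$.

\paragraph{Compact open subgroups.}
These form a neighborhood basis of $e$. As $K$ ranges over any such basis and $x$
over $G$, the indicator functions $\one_{Kx}$ span a dense subspace of $L^2(G)$. For
$z\in\LL(G)$, the function $z\one_K$ is right $K$-invariant, and its value on a coset
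$xK$ is $\mu(K)^{-1}\ps{z\one_K}{\one_{xK}}$.

\paragraph{Traces and types.}
The following classical facts serve only to identify the types of our factors.
\begin{enumerate}
\item[(T1)] $\LL(G)$ has a faithful normal semifinite trace $\tau$, the Plancherel
trace, and $\tau(\lambda(m_K))=\mu(K)^{-1}$ for every compact open subgroup $K$
\cite[Section~VII.3]{Tak}.
\item[(T2)] Let $M$ be a factor on a separable Hilbert space, with a faithful normal
trace $\tau$ and a projection $p$ such that $0<\tau(p)<\tau(1)=\infty$. Then
$M\cong pMp\mathbin{\overline\otimes}\mathcal B(\ell^2)$, and $pMp$ is a matrix
algebra or a $\II_1$ factor \cite[Chapter~V]{Tak}.
\item[(T3)] Up to isomorphism, there is only one $\II_1$ factor $R$ generated by an
increasing sequence of finite-dimensional $*$-subalgebras \cite{MvN43}. The
hyperfinite $\II_\infty$ factor is $R\mathbin{\overline\otimes}\mathcal B(\ell^2)$.
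\end{enumerate}

\subsection{Factoriality Criterion}\label{sec:criterion}

\begin{The}[Theorem~\ref{main:criterion}]\label{thm:criterion}
Let $H$ be a closed subgroup of $G$. Suppose that for every $g\neq e$ there are a
compact open subgroup $U_g$ of $G$ and unitary measures $u_j$ supported in $H$, each
commuting with every element of $U_g$, such that $\lambda(u_jgu_j^*)\to0$ weakly.
Then $\LL(H)'\cap\LL(G)=\cc$.
\end{The}

\begin{proof}
Let $z\in\LL(H)'\cap\LL(G)$. Fix $g\neq e$, an open subgroup $K\leq U_g$ and
$a\in U_g$. The unitary operator $\xi\mapsto u_j\xi u_j^*$ commutes with $z$. Since
$u_j^*$ commutes with the elements of $U_g$, it commutes under convolution with
$\one_K$ and $\one_{aK}$. Hence
\[\ps{z\one_K}{\one_{gaK}}
 =\ps{z(u_j\one_Ku_j^*)}{u_jg\one_{aK}u_j^*}
 =\ps{z\one_K}{(u_jgu_j^*)\one_{aK}}\longrightarrow0.\]
The left side does not depend on $j$. So $z\one_K$ vanishes on $gU_g$ for every open
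subgroup $K\leq U_g$.

Now let $K$ be any compact open subgroup. If $K'\leq K$ is open and
$K=\bigsqcup_iK'a_i$, then
\begin{equation}\label{eq:subdivide}
z\one_K=\sum_i(z\one_{K'})a_i.
\end{equation}
Given $x\notin K$, cover the compact set $xK$ by finitely many cosets $gU_g$ with
$g\neq e$, and let $K'$ be the intersection of $K$ with these $U_g$. Then
$z\one_{K'}$ vanishes on $xK$, and by \eqref{eq:subdivide} so does $z\one_K$. Thus
$z\one_K=c_K\one_K$ for a scalar $c_K$. By \eqref{eq:subdivide} again, $c_K=c_{K'}$
whenever $K'\leq K$, so $c=c_K$ is independent of $K$. Finally
$z\one_{Kx}=(z\one_K)x=c\one_{Kx}$ for all $K$ and $x$, whence $z=c$.
\end{proof}

\subsection{Application: Neretin Groups}\label{sec:Neretin}

Fix $d,k\geq2$, and consider the rooted tree whose root has $k$ children and whose
other vertices have $d$ children. Its boundary $X$ is the set of rays from the root.
Two rays that separate at a vertex of height $n$ are at distance $d^{-n}$. A
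\emph{ball of level $n\geq1$} is the set of rays through a given vertex of height
$n$, and $P_n$ is the partition of $X$ into these balls. Any two balls are similar.

Say that a homeomorphism of $X$ is \emph{regular} on a ball if it maps it onto a ball
by a similarity. It is then regular on all sub-balls. The \emph{Neretin group} $\Ndk$
consists of the homeomorphisms that are regular on all balls of large enough level.
Its subgroup of local isometries is the increasing union $\Odk=\bigcup_nO_n$, where
$O_n$ is the group of homeomorphisms that permute the balls of $P_n$ and are isometric
on each of them.

Let $K_B$ be the isometry group of a ball $B$, acting trivially outside $B$. For a
finite family $F$ of disjoint balls, put $K_F=\prod_{B\in F}K_B$, and abbreviate
$K_n=K_{P_n}$. The group $\Ndk$ is second countable and locally compact for the
topology in which the profinite groups $K_n$ are open and form a basis at $e$; see
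\cite{GL18}. Each $O_n$ is compact, as it contains $K_n$ with finite index.

The group $\Ndk$ is unimodular. Indeed, every partition $P$ of $X$ into balls arises
from $P_1$ by repeatedly splitting a ball into its $d$ children. Each split adds $d-1$
to $|P|$ and divides $\mu(K_P)$ by $d!$, so $\mu(K_P)$ depends only on $|P|$. If $g$
is regular on the balls of $P$, then $gK_Pg^{-1}=K_{gP}$ has the same measure as
$K_P$.

\paragraph{Reflections.}
For a ball $B$ of level $n$, let $Q_B$ be the compact group of elements of $O_{n+2}$
that act trivially outside $B$. It contains $K_B$ with a finite index $r$, the same
for all balls. We have $r\geq2$, because exchanging two grandchildren of $B$ with
different parents, and fixing everything else, is not an isometry of $B$. Define
\[s_B=e-2m_{Q_B},\qquad s_F=\prod_{B\in F}s_B\]
for every finite family $F$ of disjoint balls. The groups $Q_B$, $B\in F$, commute
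with each other, so $s_F$ is a self-adjoint unitary measure supported in $\Odk$. If
$g$ is regular on each $B\in F$, then $gQ_Bg^{-1}=Q_{gB}$, and therefore
\begin{equation}\label{eq:equivariance}
gs_Fg^{-1}=s_{gF}.
\end{equation}

\begin{Lem}\label{lem:null}
Let $(F_j)$ be a sequence of finite families of disjoint balls. If $|F_j|$ and the
least level of a ball in $F_j$ both tend to infinity, then $\lambda(s_{F_j})\to0$
weakly.
\end{Lem}

\begin{proof}
The operators $\lambda(s_{F_j})$ are unitary and commute with right translations, so
it suffices to show that $s_{F_j}\one_K\to0$ weakly for each $K=K_n$. These functions
are right $K$-invariant and bounded in $L^2$, so pointwise convergence is enough. Fix
$x\in\Ndk$. For $j$ large, every $B\in F_j$ satisfies $K_B\leq K$, and every element
of $xK$ is regular on $B$.

Let $S\subset F_j$ and $Q_S=\prod_{B\in S}Q_B$. An element of $Q_S\cap xK$ maps each
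$B\in S$ onto itself by a similarity, hence by an isometry, and so it lies in
$K_S\leq K$. Thus $Q_S\cap xK$ equals $K_S$ if $x\in K$, and is empty otherwise. Since
$K_S$ has index $r^{|S|}$ in $Q_S$, expanding the product $s_{F_j}$ gives
\[(s_{F_j}\one_K)(x)=\sum_{S\subset F_j}(-2)^{|S|}\,m_{Q_S}(xK)
 =\Bigl(1-\frac2r\Bigr)^{|F_j|}\one_K(x)\longrightarrow0.\qedhere\]
\end{proof}

\begin{The}[Theorem~\ref{main:Neretin}]\label{thm:Neretin}
We have $\LL(\Odk)'\cap\LL(\Ndk)=\cc$. Both $\LL(\Ndk)$ and $\LL(\Odk)$ are factors
of type $\II_\infty$, and $\LL(\Odk)$ is the hyperfinite one.
\end{The}

\begin{proof}
Let $g\neq e$. Around a point moved by $g$, choose a ball $B$ on which $g$ is regular
and such that $gB\cap B=\emptyset$. Let $n$ be its level. For $j\geq n$, let $F_j$ be
the family of all balls of level $j$ inside $B$, and put $u_j=s_{F_j}$. Every element
of $K_n$ permutes the balls of $F_j$ isometrically, so it commutes with $u_j$ by
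\eqref{eq:equivariance}. The balls of $gF_j$ lie in $gB$, so they are disjoint from
those of $F_j$, and
\[u_jgu_j^*=s_{F_j}\,s_{gF_j}\,g=s_{F_j\sqcup gF_j}\,g.\]
By Lemma~\ref{lem:null}, $\lambda(u_jgu_j^*)\to0$ weakly. Theorem~\ref{thm:criterion},
with $U_g=K_n$, now gives $\LL(\Odk)'\cap\LL(\Ndk)=\cc$.

Let $M$ be $\LL(\Odk)$ or $\LL(\Ndk)$. Its center lies in this relative commutant, so
$M$ is a factor. By (T1), the projection $p=\lambda(m_{K_1})\in M$ has finite trace,
while $\tau(1)\geq\mu(K_n)^{-1}\to\infty$. The measures $s_{P_j}$ commute with $K_1$
by \eqref{eq:equivariance}, so the operators $p\lambda(s_{P_j})$ are unitaries of
$pMp$. They tend weakly to $0$ by Lemma~\ref{lem:null}, so $pMp$ is
infinite-dimensional. By (T2), $pMp$ is of type $\II_1$ and $M$ is of type
$\II_\infty$.

Finally, $p\LL(\Odk)p$ is generated by the increasing sequence of algebras
$p\LL(O_n)p$. These are finite-dimensional, because $K_1$ has finite index in $O_n$.
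By (T2) and (T3), $\LL(\Odk)\cong R\mathbin{\overline\otimes}\mathcal B(\ell^2)$.
\end{proof}

\textbf{Remarks.}
\begin{enumerate}
\item Dirac masses could not play the role of the $u_j$. If $h\neq e$, then
$hB\cap B=\emptyset$ for some ball $B$ of arbitrarily large level, and $h$ commutes
with no nontrivial element of $K_B$. So $h$ centralizes no open subgroup.
\item Theorem~\ref{main:criterion} replaces the quantitative criterion of
\cite{Mor25} in the proof of Theorem~\ref{main:Neretin}. We do not claim that it
implies that criterion, or the results of \cite{Mor25} on crossed products.
\end{enumerate}

\end{document}
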